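# Complete polarization of a trapped two-component Fermi gas: a second critical atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of $N$ fermionic atoms in a harmonic trap of oscillator length $\xi$, with a soft- or hard-sphere repulsion of range $b$ and scattering length $a$ between the two components. The Thomas-Fermi theory of Sogo and Yabu predicts a ferromagnetic core above $N_C\simeq1.5(\xi/a)^6$, surrounded at every $N$ by a shell containing both components. Starting from the many-body Hamiltonian, with $ab\ll\xi^2$, we prove that the gas becomes ferromagnetic and that the shell disappears at a second critical number. For $a\ll b$ this number is asymptotically

$$N_S=\frac1{3072}\Big(\frac{1225\pi^2}{1944}\Big)^6\frac{\xi^{18}}{a^{12}b^6}\simeq18.8\,\frac{\xi^{18}}{a^{12}b^6}.$$

Above it the ground state contains no minority atom, and all other populations, phase-separated or not, cost an energy at least proportional to the minority number. Below it a single spin flip lowers the energy of the polarized state. Up to absolute constants the same law holds for every strength of the repulsion, so the threshold for hard spheres is of order $(\xi/a)^{18}$.

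## I. Introduction

Trapped Fermi gases offer a simple setting for the Bloch-Stoner mechanism of ferromagnetism, in which fermions pay kinetic energy to avoid the repulsion between unlike spins. Sogo and Yabu [1] solved the Thomas-Fermi (TF) equations of this problem for a contact interaction, allowing the populations of the two components to adjust. As $N$ grows they found a paramagnetic state, then a partially polarized core, and finally a fully polarized core. The outer part of the cloud always stays unpolarized, and the minority number in their solution grows like $N^{1/6}$. They left open the competition between these states and phase-separated ones.

Later work refined the approximation. For the uniform gas there are second-order calculations [2], variational tests of the polarized state [3], and Monte Carlo calculations with hard- and soft-sphere potentials between unlike atoms [4]. For the trap there are gradient-corrected and Hartree-Fock studies of domain walls and spin textures [5,6]. These methods do not bound the many-body energy from below. Rigorous energy asymptotics are known for the dilute gas, both uniform [7] and trapped [8], where the repulsion is too weak to polarize it. The classical rigorous examples of itinerant ferromagnetism are lattice models [9].

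In this paper we put the Hamiltonian of Ref. [4] in the trap of Ref. [1] and determine when its exact ground state is completely polarized. This gives a fourth regime, absent from the local TF theory, and excludes phase separation in it. The transition is decided at the edge of the cloud, where the mixed shell becomes as thin as the range of the interaction. To our knowledge its location has not been obtained before.

In Section II we formulate the model and bound its energy from below by a nonlocal TF functional, with an error proportional to the minority number only. In Section III we show when the polarized profile is a global minimum of that functional. In Section IV we combine this with trial states and obtain the critical number. In Section V we summarize the results and discuss their limits.

## II. Thomas-Fermi Bound for Two-component Fermi Gas

### A. Hamiltonian and scales

In units $\hbar^2/2m=1$, with $\xi=\sqrt{\hbar/m\omega}$, the Hamiltonian is

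$$H=\sum_{i=1}^{N_1}h(x_i)+\sum_{j=1}^{N_2}h(y_j)+\sum_{i,j}v(x_i-y_j),\qquad h=-\Delta+W,\quad W(x)=\frac{|x|^2}{\xi^4}.\tag{1}$$

It acts on functions antisymmetric in the $x_i\in\mathbb R^3$ and in the $y_j\in\mathbb R^3$. Its lowest energy is $E(N_1,N_2)$. As in Ref. [1], a ground state minimizes this energy at fixed $N=N_1+N_2$. By symmetry we take $N_2\le N/2$.

The potential is $v(x)=v_0\,1(|x|<b)$ with $0<v_0\le\infty$. With $\zeta=b\sqrt{v_0/2}$,

$$a=b\Big(1-\frac{\tanh\zeta}{\zeta}\Big),\qquad \int v=\frac{8\pi}3b\zeta^2\ge8\pi a.\tag{2}$$

Also $\int v\le Ca$ for $a\le b/2$, and $\int v/(8\pi a)\to1$ as $a/b\to0$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

Let $\mu$ be the $N$th eigenvalue of $h$, counted with multiplicity, so that

$$E(N,0)=\mu N-\operatorname{Tr}(\mu-h)_+.\tag{3}$$

We define the local Fermi energy, the cloud radius, the trap force at the edge and the TF number by

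$$M=\mu-W,\qquad R=\xi^2\sqrt\mu,\qquad F=2\mu/R,\qquad N_{\rm TF}=(\mu\xi^2)^3/48.$$

Counting oscillator levels gives $c\le N_{\rm TF}/N\le C$, and $N_{\rm TF}/N\to1$ as $N\to\infty$. The coupling at the edge, and the value that will turn out to be critical, are

$$\Lambda=\frac{4a}{3\pi}\sqrt{Fb},\qquad \Lambda_c=\frac{35}8\Big(\frac23\Big)^{7/2},\qquad\Lambda_c^2=\frac{2450}{2187}.\tag{4}$$

With $N_S$ as in the abstract, these definitions give

$$\Big(\frac\Lambda{\Lambda_c}\Big)^{12}=\frac{N_{\rm TF}}{N_S},\qquad Fb^3=\Big(\frac{3\pi\Lambda}4\frac ba\Big)^2,\qquad \frac Rb=\frac12\Big(\frac{3\pi\Lambda}4\frac{\xi^2}{ab}\Big)^2.\tag{5}$$

Put $\tau(\rho)=\frac35(6\pi^2)^{2/3}\rho^{5/3}$. Its Legendre transform is $P(M)=M_+^{5/2}/(15\pi^2)$. The functional $\Phi[\rho]=\int(\tau(\rho)-M\rho)$ has its minimum $-\int P(M)$ at $\rho_0=M_+^{3/2}/(6\pi^2)$, and $\int\rho_0=N_{\rm TF}$. The nonlocal TF energy of densities $\rho,\sigma\ge0$, measured from the polarized profile, is

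$$\mathcal E_{\mu,v}[\rho,\sigma]=\Phi[\rho]+\Phi[\sigma]-\Phi[\rho_0]+\int\rho\,(v*\sigma).\tag{6}$$

An ordinary semiclassical comparison of (1) with (6) has an error involving all $N$ atoms and cannot resolve one spin flip. We therefore apply the standard coherent-state and IMS localization methods [10,11] only where minority atoms act.

### B. The majority component

Fix a length $\ell\le\min(b/5,R)$ and an energy $\delta$ with

$$\kappa\equiv2\pi^2/\ell^2+F\ell<\delta<\mu,\qquad\varepsilon\equiv\kappa/\delta.$$

Let $\theta$ be the normalized Dirichlet ground state of the ball $|x|<\ell$, so that $\|\nabla\theta\|^2=\pi^2/\ell^2$. Put $\theta_q(x)=\theta(x-q)$ and $\theta_{qp}=e^{ipx}\theta_q$.

Let $0\le\gamma\le1$ be a density matrix of finite energy with density $\rho$, and set $\tilde\rho=\theta^2*\rho$. The function $p\mapsto\langle\theta_{qp},\gamma\theta_{qp}\rangle$ lies in $[0,1]$ and has integral $(2\pi)^3\tilde\rho(q)$. Its second moment is smallest when it fills a ball, so

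$$\operatorname{Tr}(-\Delta)\theta_q\gamma\theta_q\ge\tau(\tilde\rho(q)).\tag{7}$$

Let $w\ge0$ be continuous on $|q|\le R$ and zero outside. For any function $f$ write $\bar f(x)=\sup_{|q-x|\le\ell}f(q)$. We estimate the energy cost of the potential $w$ to the Fermi sea; Ref. [12] gives a bound of this kind for the uniform gas. Define

$$n=\min(1,w/\delta),\qquad\chi^2=1-\theta^2*n,$$

$$\gamma'=\chi\gamma\chi+\int dq\,n(q)\int_{p^2<M(q)-\kappa}\frac{dp}{(2\pi)^3}|\theta_{qp}\rangle\langle\theta_{qp}|.$$

Then $0\le\gamma'\le\chi^2+\theta^2*n=1$. Since $\ell^2/\xi^4\le F\ell$, we have $\langle\theta_{qp},(h-\mu)\theta_{qp}\rangle\le p^2-M(q)+\kappa$. The variational principle applied to $\gamma'$ gives

$$-\operatorname{Tr}(\mu-h)_+\le\operatorname{Tr}(h-\mu)\chi\gamma\chi-\int nP(M-\kappa).\tag{8}$$

The IMS formula reads

$$\operatorname{Tr}(h-\mu)\gamma=\operatorname{Tr}(h-\mu)\chi\gamma\chi+\int n(q)\operatorname{Tr}(h-\mu)\theta_q\gamma\theta_q\,dq-\int I\rho,\tag{9}$$

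where $I=|\nabla\chi|^2+\int n|\nabla\theta_q|^2dq$. Apply the Schwarz inequality to both expressions in

$$\chi\nabla\chi=\int(1-n)\theta_q\nabla\theta_q\,dq=-\int n\,\theta_q\nabla\theta_q\,dq.$$

This gives $I\le(\pi^2/\ell^2)\min\{1,\bar n/(1-\bar n)\}\le2\pi^2\bar n/\ell^2$.

By convexity, $W\ge W(q)-F\ell$ on the support of $\theta_q$ when $|q|\le R$. The error from this replacement and the error from $I$ add up to at most $\kappa\int\bar n\rho\le\varepsilon\int\bar w\rho$. Using (7)–(9), $\int\bar w\rho\ge\int w\tilde\rho$ and $w=n\max(w,\delta)$, we find

$$\begin{aligned}\operatorname{Tr}\big(h-\mu+(1+\varepsilon)\bar w\big)\gamma+\operatorname{Tr}(\mu-h)_+&\ge\int\Big\{n\big[\tau(\tilde\rho)-M\tilde\rho+P(M-\kappa)\big]+w\tilde\rho\Big\}\\&\ge\int n\big[P(M-\kappa)-P(M-\max(w,\delta))\big]\\&\ge\int\big[P(M-\delta)-P(M-\delta-(1-\varepsilon)w)\big].\end{aligned}\tag{10}$$

The last step uses the convexity of $P$. For $w\ge\delta$ the integrand in the second line is an increment of $P$ over an interval of length $w-\kappa\ge(1-\varepsilon)w$ ending at $M-\kappa>M-\delta$. For $w<\delta$ it is at least $(1-\varepsilon)wP'(M-\delta)$.

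### C. The minority component

Let $v_0<\infty$. For $Y=(y_j)$ and $Z=(z_j)$ in $\mathbb R^{3N_2}$, define

$$\Theta_Z(Y)^2=\frac1{N_2!}\sum_{\text{permutations }\pi}\ \prod_j\theta(y_j-z_{\pi(j)})^2.$$

A related smearing of configurations is used in density functional theory [13]. The function $\Theta_Z$ is symmetric in $Y$, so multiplication by it preserves Fermi statistics. We have $\int\Theta_Z^2dZ=1$ and, by the Schwarz inequality, $\int|\nabla_Y\Theta_Z|^2dZ\le N_2\pi^2/\ell^2$.

Let $\Psi$ have energy $E(N_1,N_2)$. By the IMS formula there is a $Z$ for which the normalized state $\Psi_Z\propto\Theta_Z\Psi$ has energy at most $E(N_1,N_2)+N_2\pi^2/\ell^2$. Let $\gamma_1,\gamma_2$ be its one-body density matrices and $\rho_2$ its minority density, and put $\sigma=\theta^2*\rho_2$.

On the support of $\Psi_Z$ the $y_j$ are matched with the $z_j$ to within a distance $\ell$. Hence, for $|x-q|\le\ell$,

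$$\int_{|y-q|<b-4\ell}\sigma\le\int_{|y-q|<b-3\ell}\rho_2\le\#\{j:|z_j-q|<b-2\ell\}\le\#\{j:|y_j-x|<b\}.$$

Thus $\sum_jv(x-y_j)\ge(1+\varepsilon)\bar w(x)$ on this support, where $w$ is defined on $|q|\le R$ by

$$(1-\varepsilon)w=v'*\sigma,\qquad v'=\frac{1-\varepsilon}{1+\varepsilon}\,v_0\,1(|x|<b-4\ell).\tag{11}$$

The majority atoms now see a fixed potential, and (10) applies to $\gamma_1$. For the minority atoms, integrating (7) over $q$ gives

$$\operatorname{Tr}(h-\mu)\gamma_2\ge\Phi[\sigma]-N_2(\pi^2/\ell^2+F\ell).$$

We add these bounds, use (3), and write $-P(M-\delta-v'*\sigma)$ as a minimum over $\rho$. In summary,

$$E(N_1,N_2)-E(N,0)\ \ge\inf_{\rho,\sigma\ge0,\ \int\sigma=N_2}\mathcal E_{\mu-\delta,v'}[\rho,\sigma]\ -\ (\kappa+\delta)N_2.\tag{12}$$

## III. Minimum of Thomas-Fermi Energy

In this section $\mu>0$ is arbitrary, $v$ is any soft sphere of finite height and range $b$, and

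$$\Lambda_v=\frac{\sqrt{Fb}}{6\pi^2}\int v.$$

The functional (6) is not convex, so a local stability test is not enough. We will write a lower bound for it as an integral of nonnegative two-point terms. The main task is to find the weights in that integral.

### A. The flat edge

Let $u,u'>0$ denote depths below the edge, in units of $b$. Averaging the unit ball over two directions gives the kernel $k(u)=\frac34(1-u^2)_+$, with $\int k=1$ and $\int u^2k=1/5$. Define

$$G(u)=\int_0^\infty k(u-u')\,u'^{3/2}du'.$$

Near a flat edge, the classical energy of one flipped atom at depth $u$ is $Fb[\Lambda_vG(u)-u]$. For $0\le u\le1$,

$$G=\tfrac2{105}(1+u)^{7/2}(7-2u),\qquad G''=\tfrac3{10}(1+u)^{3/2}(3-2u)\ge0.8.$$

The last bound need only be checked at the endpoints, because $G''$ is log-concave. Since $G(\frac12)=1/(2\Lambda_c)$ and $G'(\frac12)=1/\Lambda_c$,

$$G(u)\ge u/\Lambda_c+0.4\,(u-\tfrac12)^2\qquad(0\le u\le1).\tag{13}$$

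Put $u_0(u)=\min(|u-\frac12|,\frac12)$, and let $G_0(u)$ be the integral defining $G$ restricted to $u'>u_0(u)$. We claim that for all $u>0$

$$G_0(u)\ge u/\Lambda_c,\qquad G_0(u)>u^{3/2}.\tag{14}$$

For $u\le1$ we have $G-G_0\le\frac3{10}|u-\frac12|^{5/2}$, so (13) gives the first inequality. The first implies the second for $u<\Lambda_c^{-2}=0.892\ldots$, and the second implies the first for larger $u$. It remains to prove the second for $u\ge0.89$.

For $0.89\le u\le3/2$ and $|u'-u|\le1$, the function $(u')_+^{3/2}$ exceeds its tangent at $u$ by at least $\frac38\sqrt{2/5}\,(u'-u)^2$. For $0\le u'\le5/2$ this is Taylor's theorem, and for $u'<0$ the excess is at least $u^{3/2}/2>0.4$. Hence $G-u^{3/2}>0.047$, whereas

$$G-G_0\le k(0.39)\cdot\tfrac25\,2^{-5/2}<0.045.$$

For $u>3/2$, strict convexity gives $G_0=G>u^{3/2}$. This proves (14).

Now define

$$j_0(u,u')=\alpha(u)\,k(u-u')\,u'^{3/2}\,1(u'>u_0(u)),\qquad\alpha=u^{5/2}/G_0.$$

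By (14), $\alpha\le\Lambda_cu^{3/2}$ and $\alpha<u$. We compare $B(u')=u'^{-3/2}\int j_0\,du$ with $u'$ in three ranges.

- For $u'\le1/2$, only $|u-\frac12|<u'$ contributes, so $B\le\frac34\int_{1/2-u'}^{1/2+u'}u\,du=\frac34u'$.
- For $u'\ge1$, we have $B<\int k(u-u')\,u\,du=u'$.
- For $1/2\le u'\le1$, the two bounds on $\alpha$ give
$$B-u'\le\frac{(1-u')^3(3+u')}{16}-\int_0^{\Lambda_c^{-2}}k(u-u')\,(u-\Lambda_cu^{3/2})\,du.$$
The right side is convex in $u'$ and negative at $u'=1$. At $u'=1/2$ it is at most $\frac7{256}-\frac9{160}\Lambda_c^{-4}<0$.

The function $B$ is continuous for $u'>1/2$. In summary, for every finite $L$,

$$\begin{gathered}0\le j_0\le k(u-u')\,u'^{3/2}\min(u,\Lambda_cu^{3/2}),\\ \int j_0\,du'=u^{5/2},\qquad\sup_{0<u'\le L}u'^{-5/2}\int j_0\,du<1.\end{gathered}\tag{15}$$

### B. The spherical cloud

Replacing $\rho$ and $\sigma$ by $\min(\rho,\rho_0)$ and $\min(\sigma,\rho_0)$ does not increase (6). We may therefore write $\rho=s\rho_0$ and $\sigma=t\rho_0$ with $0\le s,t\le1$. No symmetry of $s$ or $t$ is assumed. Measure lengths in units of $b$, and on $|x|,|y|<R$ put

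$$D=\frac{R^2-|x|^2}{2R},\qquad\nu=D^{5/2},\qquad J(x,y)=\frac{3\Lambda_v}{4\pi}\,1(|x-y|<1)\,[D(x)D(y)]^{3/2}.$$

In the energy unit $(Fb)^{5/2}b^3/(6\pi^2)$,

$$\mathcal E=\iint J\,s(x)t(y)-\int\nu\,\big[\varphi(s)+\varphi(t)-\tfrac25\big],\qquad\varphi(s)=s-\tfrac35s^{5/3}.\tag{16}$$

We use the elementary inequality

$$st\ge\varphi(s)+\varphi(t)-\tfrac25\qquad(0\le s,t\le1).\tag{17}$$

After optimizing over $t$, it says that $f(s)=\frac25-\varphi(s)-\frac25(1-s)^{5/2}\ge0$. Here $f(0)=f(1)=0$. With $s=z^3$, the sign of $f'$ is that of $2+z-z^2-3z^3-2z^4-z^5$, which changes once, from positive to negative. This proves (17).

Suppose that on $\Omega\times\Omega$, for some region $\Omega$, there is a kernel $0\le j\le J$ with both marginals equal to $\nu$. Integrating (17) for $s(x),t(y)$ against $j$ shows that (16), restricted to $\Omega$, is nonnegative.

*The interior.* Let $u=R-|x|$, so that $u/2\le D\le u$. If $R\ge L+2$, divide the ball $u>L+1$ into cells $Q$ of diameter less than $1$ and volume at least $c$. The Voronoi cells of a maximal $\frac14$-separated set will do. On each cell $D\ge L/2$, and $D$ varies by at most $1$. Hence

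$$\frac{\nu(x)\nu(y)}{\int_Q\nu}\le J(x,y)\quad\text{on }Q\times Q,\qquad\text{if }L\ge C\max(1,\Lambda_v^{-2}).\tag{18}$$

So the cells contribute nonnegatively. The rest of the cloud (all of it if $R<L+2$) contributes at least $-\frac25\int_{u<L+2}\nu\ge-CR^2L^{7/2}$.

*The whole cloud.* Fix $\Lambda_v>\Lambda_c$. We show that for large $R$ a kernel $j$ exists on the whole ball. The first step is the inequality

$$\int\nu\,(s+t-1)\le\iint J\,t(x)s(y)\qquad\text{for radial }0\le s,t\le1.\tag{19}$$

Choose $L$ large, and then $R\gg L$. On a cell, let $\langle\cdot\rangle$ denote the $\nu$-average. Then (19) restricted to $Q$ follows from (18) and $\langle s\rangle+\langle t\rangle-1\le\langle s\rangle\langle t\rangle$.

Divide the remaining depths into $A=(0,L)$ and $S=(L,L+1)$. After angular integration and division by $4\pi R^2$, the weights there are

$$\hat\nu(u)=(1+O(L/R))\,u^{5/2},\qquad\hat J=(1+O(L/R))\,\Lambda_v\,k(u-u')\,(uu')^{3/2},$$

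with $\hat\nu\le u^{5/2}$. For large $R$, (15) gives $j_0\le\hat J$. It also gives $\int_Aj_0\,du\le\hat\nu(u')$ for $u'\in A$, and $\int_Aj_0\,du\le\frac12u'^{5/2}\le\frac23\hat\nu(u')$ for $u'\in S$. Integrating $t(u)\le t(u)s(u')+1-s(u')$ against $j_0$ over $u\in A$, we get

$$\int_A\hat\nu\,(s+t-1)\le\iint_{u\in A}\hat J\,t(u)s(u')+\frac23\int_S\hat\nu\,(1-s).$$

With $\hat\nu$-averages over $S$, it remains to check that

$$\Big[\langle t\rangle-\tfrac13(1-\langle s\rangle)\Big]\int_S\hat\nu\le\iint_{S\times S}\hat J\,t(u)s(u').\tag{20}$$

Since (19) is symmetric in $s$ and $t$, we may assume $\langle t\rangle\le\langle s\rangle$. If $\langle s\rangle\le1/4$, the left side of (20) is not positive. Otherwise $\int_Ss\,du'\ge1/5$, because $\hat\nu$ is nearly constant on $S$. For each $u\in S$, the part of $S$ with $|u-u'|>0.9$ has length at most $0.1$. Therefore $\int_S\hat J\,s\,du'\ge c\sqrt L\,\hat\nu(u)\ge\hat\nu(u)$, and (20) follows. The three estimates use disjoint sets of pairs $(x,y)$, so their sum proves (19).

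The second step is a duality argument for prescribed marginals, as in Ref. [14]. The pairs of marginals of kernels $0\le j\le J$ form a closed, convex, rotation-invariant subset of $L^2\oplus L^2$. Suppose that $(\nu,\nu)$ is not in this set. The nearest point of the set is unique, hence radial. It yields radial functions $f_1,f_2$ with

$$\int\nu\,(f_1+f_2)>\sup_j\iint j\,[f_1(x)+f_2(y)]=\iint J\,[f_1(x)+f_2(y)]_+.$$

But (19) with $t=1(f_1>z)$ and $s=1(f_2>-z)$, integrated over $z\in\mathbb R$, is the opposite inequality. So the kernel exists.

The energy (6) increases with the height of $v$. In summary, in the original units and for all $\rho,\sigma\ge0$,

$$\mathcal E_{\mu,v}\ge0\qquad\text{if }\Lambda_v\ge\Lambda_1>\Lambda_c\text{ and }R/b\ge K(\Lambda_1),\tag{21}$$

$$\mathcal E_{\mu,v}\ge-C(Fb)^{5/2}\,bR^2\max(1,\Lambda_v^{-7})\qquad\text{in all cases},\tag{22}$$

where $K(\Lambda_1)$ depends only on $\Lambda_1$.

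### C. The cost per minority atom

To absorb the error in (12) we need a positive term proportional to $N_2=\int\sigma$. Assume $N_2\le0.505N_{\rm TF}$. Fix a distance $r<b$ with $r\le R/400$, and put $\lambda=r/(3R)$. We will lower $\Phi[\sigma]$ while moving each atom by at most $r$.

First delete the part of $\sigma$ outside $|x|\le2R$. This lowers $\Phi$ by at least $3\mu$ per atom. Call the remainder $\sigma_0$, and let $N'$ be its mass.

Write $e[\sigma]=\int(\tau(\sigma)+W\sigma)$. The one-component TF profile $\sigma_1$ of mass $N'$ lies in $|x|\le R$ and has $e[\sigma_1]=\frac34\mu N'(N'/N_{\rm TF})^{1/3}$.

We use McCann's theorem [15]: there is a gradient $T$ of a convex function that transports $\sigma_0$ to $\sigma_1$, and the image $\sigma_\lambda$ of $\sigma_0$ under $x\mapsto(1-\lambda)x+\lambda T(x)$ is a density with $\int\sigma_\lambda^{5/3}$ convex in $\lambda\in[0,1]$. Since $W$ is convex, $e[\sigma_\lambda]$ is also convex in $\lambda$. For $\sigma'=(1-\lambda)^{-3/5}\sigma_\lambda$ we obtain

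$$\begin{aligned}\Phi[\sigma']&\le\frac{e[\sigma_\lambda]}{1-\lambda}-\Big(1+\frac{3\lambda}5\Big)\mu N'\\&\le\Phi[\sigma_0]-\lambda\mu N'\Big[\frac35-\frac{3(0.505)^{1/3}}{4(1-\lambda)}\Big].\end{aligned}$$

The bracket exceeds $1/500$, and $\lambda\mu=Fr/6$.

No atom moves farther than $3R\lambda=r$. Hence $v_r*\sigma'\le v*\sigma$ for the potential $v_r=(1-\lambda)^{3/5}v_0\,1(|x|<b-r)$. In summary,

$$\mathcal E_{\mu,v}[\rho,\sigma]\ge\mathcal E_{\mu,v_r}[\rho,\sigma']+\frac{Fr}{3000}N_2.\tag{23}$$

## IV. Ground States of Two-component Fermi Gas

### A. Stability of the polarized state

Lowering $v_0$ does not raise $E(N_1,N_2)$ and leaves $E(N,0)$ unchanged. By (2) we may therefore lower it, also for hard spheres, until $\int v=8\pi a$. Here $a$ remains the scattering length of the original potential, so that $\Lambda_v=\Lambda$.

In (12) choose $\ell=F^{-1/3}$ and $\delta=\sqrt{\kappa Fb}$. As $Fb^3$ and $R/b$ tend to infinity,

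$$\frac\ell b,\quad\varepsilon,\quad\frac{\kappa+\delta}{Fb},\quad\frac\delta\mu\quad\longrightarrow\ 0.$$

Also $N\to\infty$, since $(\mu\xi^2)^2=FR^3/2$. Replacing $\mu$ by $\mu-\delta$ changes $R$, $F$ and $N_{\rm TF}$ by factors $1+o(1)$. As $N_2\le N/2$, we can apply (23) to the functional in (12), with $r=\beta b$ for any fixed $0<\beta<1$.

The resulting functional has coupling $\Lambda(1-\beta)^{7/2}(1+o(1))$. If $\Lambda\ge\Lambda_1>\Lambda_c$, we choose $\beta$ so small that $\Lambda_1(1-\beta)^{7/2}>\Lambda_c$. Then (21) applies, and the last term of (23) dominates the error in (12). Thus

$$E(N_1,N_2)\ge E(N,0)+c_1FbN_2\qquad\text{if }\Lambda\ge\Lambda_1,\quad Fb^3\ge K_1,\quad R/b\ge K_1,\tag{24}$$

where $c_1>0$ and $K_1$ depend only on $\Lambda_1$.

For $\Lambda\le2$ we take $\beta=1/2$ and use (22) instead. This gives

$$E(N_1,N_2)\ge E(N,0)+cFbN_2-C(Fb)^{5/2}bR^2\Lambda^{-7}\qquad\text{if }Fb^3\ge C,\quad R/b\ge C.\tag{25}$$

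### B. Instability against one spin flip

Let $\rho_\mu$ be the density of all orbitals of $h$ with energy at most $\mu$. Let $\Psi_0$ be a real Slater determinant of $N-1$ lowest orbitals. For a normalized real $\psi$, the trial state $\Psi_0\psi(y)$ gives

$$\Delta E\equiv E(N-1,1)-E(N,0)\le\langle\psi,(h-\mu+v*\rho_\mu)\psi\rangle.\tag{26}$$

We control $\rho_\mu$ by the heat kernel, as is customary at the edge of a Fermi gas [16]. Mehler's formula is

$$e^{-t(h-\mu)}(x,x)=\big(2\pi\xi^2\sinh(2t/\xi^2)\big)^{-3/2}\exp\Big[t\mu-\frac{|x|^2}{\xi^2}\tanh\frac t{\xi^2}\Big].\tag{27}$$

The exponent lies between $tM$ and $tM+(|x|/R)^2F^2t^3/12$. The expression (27) bounds $\rho_\mu(x)$ from above and decreases with $|x|$. Taking $1/t=M_++F^{2/3}$, we obtain

$$\rho_\mu\le C(M_++F^{2/3})^{3/2}.\tag{28}$$

Now let $Fb^3$ and $R/b$ tend to infinity, with $(R-|x|)/b\to u\in\mathbb R$. At $t=z/(Fb)$, the expression (27) divided by $(Fb)^{3/2}$ tends to $(4\pi z)^{-3/2}e^{zu}$ for every $z>0$. This limit is the Laplace transform of the measure with distribution function $E\mapsto(E+u)_+^{3/2}/(6\pi^2)$. Apply the continuity theorem for moment generating functions to the rescaled local spectral measures weighted by $e^{-E}$, and test against $e^E1(E\le0)$. The result is

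$$\rho_\mu(x)/(Fb)^{3/2}\to u_+^{3/2}/(6\pi^2).\tag{29}$$

*Near the threshold.* Let $a/b\to0$ and $ab/\xi^2\to0$, with $\Lambda$ in a compact subset of $(0,\Lambda_c)$. By (5), both $Fb^3$ and $R/b$ diverge. Take $\psi=\theta_q$ with $\ell=F^{-1/3}$ and $q$ at depth $b/2$. Equations (26), (28), (29) and dominated convergence give

$$\Delta E\le Fb\big[\Lambda G(\tfrac12)-\tfrac12+o(1)\big]=\frac{Fb}2\Big[\frac\Lambda{\Lambda_c}-1+o(1)\Big]<0.\tag{30}$$

*Small $\Lambda$, arbitrary $v_0$.* Let $\rho_*$ be the supremum of $\rho_\mu$ within a distance $2b$ of the support of $\psi$. If $a^3\rho_*\le c$, then

$$\Delta E\le-\min_{\operatorname{supp}\psi}M+C\big(\|\nabla\psi\|^2+a\rho_*\big).\tag{31}$$

For $a\le b/2$ this follows from (26). For $a>b/2$ we follow Dyson [17] and multiply the trial state by

$$f=\min\Big\{1,\big(b^{-1}\min_i|x_i-y|-1\big)_+\Big\},$$

which removes the interaction. For each $y\in\operatorname{supp}\psi$, the probability in $\Psi_0$ that $f<1$ is at most $Cb^3\rho_*$, so the squared norm is at least $1/2$. Since $\Psi_0$ is an eigenfunction, the unnormalized expectation of $H-E(N,0)$ is

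$$\int\Psi_0^2\Big[\psi^2\sum_i|\nabla_{x_i}f|^2+|\nabla_y(\psi f)|^2-M\psi^2f^2\Big].$$

The gradients of $f$ contribute at most $Cb\rho_*$, which proves (31).

If $\psi$ is the lowest trap orbital, then $\Psi_0\psi$ is itself an eigenfunction of the noninteracting Hamiltonian, and the same argument gives

$$\Delta E\le3/\xi^2-\mu+Ca\rho_*.\tag{32}$$

Put $d=\max(b,A_0F^{-1/3})$, with $A_0$ a large absolute constant. There are two cases.

1. If $d\le R$, let $\psi$ be the Dirichlet ground state of a ball of radius $d/4$ centered at depth $d/2$. By (28) and (31),
$$\Delta E\le Fd\big[-\tfrac18+CA_0^{-3}+Ca\sqrt{Fd}\,\big].$$
Since $a^3F\le a^2bF=(3\pi\Lambda/4)^2$, the quantity $a\sqrt{Fd}$ is small when $\Lambda$ is small. This also ensures $a^3\rho_*\le c$.

2. If $d>R$, then $R<b$ or $R<A_0\xi$. In both cases $a\sqrt\mu=aR/\xi^2$ is small when $ab/\xi^2$ is small. For $N\ge2$ we have $\mu\ge5/\xi^2$, and (28) gives $\rho_*\le C\mu^{3/2}$. Then (32) gives $\Delta E\le\mu(-\frac25+Ca\sqrt\mu)$.

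So there is an absolute constant $\Lambda_0>0$ such that

$$\Delta E<0\qquad\text{if }N\ge2,\quad\Lambda\le\Lambda_0,\quad ab\le c\xi^2.\tag{33}$$

### C. Critical atom numbers

Translating these estimates through (5), we obtain three statements about the exact ground states of (1).

**(i)** *Sharp threshold.* For every $0<\eta<1$ there are $\epsilon_\eta,c_\eta>0$ such that, whenever $a/b\le\epsilon_\eta$ and $ab/\xi^2\le\epsilon_\eta$,

$$\begin{aligned}N\ge(1+\eta)N_S\ &\Longrightarrow\ E(N-N_2,N_2)\ge E(N,0)+c_\eta FbN_2\quad\text{for all }N_2\le N/2,\\ 2\le N\le(1-\eta)N_S\ &\Longrightarrow\ E(N-1,1)<E(N,0).\end{aligned}\tag{34}$$

Indeed, $N_S$ is proportional to $(\xi^2/ab)^9(b/a)^3$ and hence large. In the first case (5) keeps $\Lambda$ above some $\Lambda_1(\eta)>\Lambda_c$ and makes $Fb^3$ and $R/b$ large, so (24) applies. In the second case we use (33) if $\Lambda\le\Lambda_0$. Otherwise $N\ge cN_S$ is large, $(\Lambda/\Lambda_c)^{12}\le1-\eta/2$, and (30) applies.

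**(ii)** *Arbitrary strength, including hard spheres.* Let $ab\le c\xi^2$ and $0<v_0\le\infty$. For $N\ge CN_S$ we have $E(N-N_2,N_2)\ge E(N,0)+cFbN_2$ for all $N_2\le N/2$. For $2\le N\le cN_S$ no ground state is completely polarized.

The first part is (24) with $\Lambda_1=2$, because a large $\Lambda$ makes $Fb^3$ and $R/b$ large by (5) and $a\le b$. The second part is (33).

**(iii)** *Ferromagnetism below the threshold.* Let $ab\le c\xi^2$ and $N\ge C(\xi/b)^{18}$. Then every ground state satisfies the $N$-independent bound

$$N_2\le C\,\frac{\xi^8}{a^7b}.\tag{35}$$

To see this we may assume $N\ge\xi^8/(a^7b)$. Then $(R/b)^6\ge c(\xi^2/ab)^7$ and $(Fb^3)^6\ge cN(b/\xi)^{18}$ are both large. For $\Lambda\ge2$, (24) gives $N_2=0$. For $\Lambda<2$, (25) gives $N_2\le C(Fb)^{3/2}bR^2\Lambda^{-7}$. This is (35), since $R/F=\xi^4/2$.

## V. Summary and Discussions

We have proved that the trapped gas (1) is ferromagnetic for large atom numbers, as Ref. [1] predicted from the TF approximation. The exact ground state goes further than that prediction: above $N_S$ it is a free Fermi sea of one component. By (34), every state with $N_1=N_2$ then lies higher by at least $c_\eta FbN/2$, whatever the shape of its domains. In this regime the competition between ferromagnetism and phase separation is decided in favor of ferromagnetism. For $a\ll b$, (35) shows that the polarization is already close to one when $N\gg\max\{(\xi/b)^{18},\,\xi^8/(a^7b)\}$, a scale far below $N_S$.

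The threshold has a geometrical meaning. In the local TF solution of Ref. [1], both components are present down to a depth of about $b/\Lambda^2$ below the edge, which shrinks like $N^{-1/6}$. For $a\ll b$, the minority atoms disappear when this depth falls to $\frac{2187}{2450}b\simeq0.89b$. Just below the threshold, a flipped atom at depth $b/2$ lowers the energy. Section III shows that, to leading order, no collective rearrangement destabilizes the polarized state earlier than this single flip does. For hard spheres the threshold is of order $(\xi/a)^{18}$, the cube of the onset number $N_C$ predicted in Ref. [1].

The lower bounds increase with $v$. Complete polarization at large $N$ therefore holds for any repulsion between unlike atoms that is bounded below by a positive constant near the origin, however weak it is.

Several questions are not settled here. We have not derived the onset number $N_C$ from the many-body problem, and the constant in $N_S$ is determined only for $a\ll b$. The interaction acts between unlike components only, as in Ref. [4], so at finite range the order is of Ising type, and the gap in (34) does not carry over to spin-rotation-invariant interactions. The results concern true repulsive potentials, not the metastable branch of a Feshbach resonance. Finally, $N_S$ is far beyond experimental reach when $a$ and $b$ are both much smaller than $\xi$. Observing the transition would require a repulsion whose range is comparable to the oscillator length or larger.
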